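\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\local}{\mathsf{LOCAL}}
\newcommand{\baire}{\mathsf{BAIRE}}
\newcommand{\toast}{\mathsf{TOAST}}
\newcommand{\fA}{\mathcal{A}}
\newcommand{\fE}{\mathcal{E}}
\newcommand{\fV}{\mathcal{V}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dist}{\operatorname{dist}}

\title{A Short Proof of $\local(O(\log n))=\baire$\\ on $\Delta$-Regular Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brandt, Chang, Greb\'ik, Grunau, Rozho\v{n} and Vidny\'anszky proved that, on regular forests, the locally checkable labeling problems with Baire measurable solutions are exactly those solvable in $O(\log n)$ rounds of the deterministic $\local$ model. We give a short, self-contained proof. The difficult step is to extract Bernshteyn's combinatorial condition, an $\ell$-full set of vertex configurations, from an algorithm. We do this in about a page. By attaching long paths to the boundary of the input, we show that the configurations used by an algorithm form an $\ell$-full set, unless one of them can be avoided on somewhat smaller inputs.
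\end{abstract}

\section{Introduction}

Distributed computing and measurable combinatorics both ask when a graph can be labeled subject to local constraints without global coordination. In the $\local$ model of Linial \cite{Linial}, the graph has $n$ vertices, and each of them chooses its labels after inspecting a ball of radius $t(n)$. In measurable combinatorics, the vertices form a Polish space, and the labeling must be regular in some sense, for instance Borel outside a meager set. Bernshteyn \cite{BerLLL} showed that sufficiently fast algorithms yield regular labelings; see \cite{BerSurvey} for a survey.

For \emph{locally checkable labeling (LCL) problems} on regular forests, the correspondence reaches algorithms of logarithmic radius, although these see the boundary of their input and cannot simply be run on an infinite regular tree. This is the main theorem of Brandt, Chang, Greb\'ik, Grunau, Rozho\v{n} and Vidny\'anszky \cite{Source}, which first appeared in \cite{Conf}. The purpose of the present paper is to simplify its proof.

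\subsection*{The results}

\begin{theorem}[\cite{Source}]\label{t:main}
Let $\Delta\ge 3$. An LCL problem on $\Delta$-regular forests belongs to $\local(O(\log n))$ if and only if it belongs to $\baire$.
\end{theorem}

As in \cite{Source}, both classes are compared with a condition due to Bernshteyn. A set of vertex configurations is \emph{$\ell$-full} if any two of its members can be joined, within the set, along every path with at least $\ell$ vertices. Most of the work in \cite{Source} on Theorem~\ref{t:main} goes into showing that an algorithm of complexity $n^{o(1)}$ gives rise to such a set. Our contribution is a new proof of this implication.

The idea is as follows. One would like to take the set of all configurations that the algorithm outputs, pick inputs exhibiting two of them, and connect these inputs by a path. This attempt is already discussed in \cite{Conf}. It fails because a configuration may occur only at vertices that would notice the new path. We therefore let the algorithm \emph{pretend} that a long path, a tail, hangs from every loose end of its input. If the resulting algorithm uses fewer configurations, we start again with it. Otherwise every configuration occurs at a vertex from which each direction leads to the tip of a tail. The tips are out of sight, so we can connect them, and the first attempt succeeds.

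\paragraph{Earlier proofs.}
The argument in \cite[Section~5]{Source} builds on the work of Chang and Pettie \cite{CP}. It uses equivalence classes of partially labeled bipolar trees, a pumping lemma, certificates, a fixed point theorem, a hierarchy of ranked trees, and a bound on Frobenius numbers. Another route is provided by Balliu, Brandt, Chang, Olivetti, Studen\'y and Suomela \cite{Efficient}, following the rooted case \cite{Rooted}; see also \cite{Dhar}. They prune the problem by alternating two operations, one of which passes to a flexible strongly connected component of an automaton, and prove a lower bound by induction over the layers of a recursively constructed tree. This yields more than Theorem~\ref{t:main} requires, namely the exact exponent of every problem of polynomial complexity. Our proof has no types of trees, pumping, automata or layered trees. It rests on a single lemma about attaching tails.

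Several of its ingredients have precedents. Simulating an algorithm on a larger imaginary tree is central to \cite{CP}, and discarding labels until the rest are flexible is the strategy of \cite{Rooted,Efficient}. Weilacher \cite{Weilacher} derives fullness in the computable setting by joining two trees, on which outputs are already fixed, with a path of prescribed length. What we add is the observation that attaching tails turns an algorithm into another algorithm, so that one can simply keep doing it until no configuration is lost.

The other implications are proved along the known lines, with some shortcuts. The toast is built directly from balls, and the rake-and-compress process needs no post-processing. The only results we quote are Linial's coloring algorithm and standard facts of descriptive set theory, all stated in Section~\ref{s:prelim}.

\medskip

Section~\ref{s:prelim} fixes the definitions. Section~\ref{s:baire} states the full list of equivalent conditions and proves all implications except the difficult one. Section~\ref{s:hard} contains the new argument, and can be read directly after Definition~\ref{d:full}.

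\section{Preliminaries}\label{s:prelim}

Throughout, $\Delta\ge 3$ is fixed, $\N=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. The graph distance is denoted by $\dist$, and $B(A,r)$ is the set of vertices at distance at most $r$ from a vertex or set $A$. For a graph $G$, we write $|G|$ for its number of vertices.

\subsection{Local problems on $\Delta$-regular forests}

A \emph{$\Delta$-regular forest} is an acyclic graph in which every vertex is equipped with exactly $\Delta$ \emph{half-edges}. Each incident edge contributes one \emph{real} half-edge, and the remaining ones are \emph{virtual}. Virtual half-edges are allowed only in finite forests. The \emph{degree} of a vertex counts its real half-edges. We regard a finite subtree of a $\Delta$-regular forest as $\Delta$-regular by declaring the half-edges that leave it virtual.

\begin{definition}[LCL problem]
An \emph{LCL problem} $\Pi=(\Sigma,\fV,\fE)$ consists of a finite set $\Sigma$ and families $\fV$ and $\fE$ of multisets over $\Sigma$, of sizes $\Delta$ and $2$ respectively. When half-edges are labeled by elements of $\Sigma$, the \emph{configuration} of a vertex or an edge is the multiset of labels on its half-edges. The labeling is a \emph{$\Pi$-coloring} if all vertex configurations lie in $\fV$ and all edge configurations lie in $\fE$.
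\end{definition}

For $\fV'\subseteq\fV$, a \emph{$\fV'$-coloring} of a vertex set $D$ is a labeling of the half-edges at the vertices of $D$ such that every vertex of $D$ has its configuration in $\fV'$, and every edge inside $D$ has its configuration in $\fE$.

\subsection{The $\local$ model}

The input is a $\Delta$-regular forest on $n$ vertices with distinct \emph{identifiers} from $[n^C]$, where $C\ge1$ is a constant. So that outputs can refer to them, the half-edges at each vertex are numbered $1,\dots,\Delta$ in an arbitrary way. (Such a numbering can be obtained from the identifiers in one round.) The \emph{$t$-view} of a vertex $v$ is the tree induced on $B(v,t)$, rooted at $v$, together with the identifiers and half-edge numbers.

\begin{definition}[Local complexity]
An \emph{algorithm of complexity $t(n)$} is a function that, given $n$ and the $t(n)$-view of a vertex, labels the half-edges at that vertex. It \emph{solves} $\Pi$ if these labels form a $\Pi$-coloring on every input. The class $\local(O(\log n))$ consists of the problems solved by an algorithm of complexity $O(\log n)$, and $\local(n^{o(1)})$ is defined in the same way.
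\end{definition}

Equivalently, the vertices exchange messages with their neighbors for $t(n)$ rounds. We use the following classical result.

\begin{theorem}[Linial \cite{Linial}]\label{t:linial}
Fix $\Delta$ and $r$. On graphs of maximum degree at most $\Delta$, one can compute in $O(\log^* n)$ rounds a coloring with $O(1)$ colors in which distinct vertices of the same color are at distance greater than $r$.
\end{theorem}

\subsection{Measurable combinatorics}

A \emph{Borel forest} is an infinite $\Delta$-regular forest whose vertex set is a Polish space $X$ and whose edge relation is Borel. A subset of $X$ is \emph{invariant} if it is a union of connected components.

\begin{definition}[$\baire$]
A problem $\Pi=(\Sigma,\fV,\fE)$ is in $\baire$ if every Borel forest, on any Polish space, has a comeager set of vertices with a Borel $\fV$-coloring.
\end{definition}

Besides the Baire category theorem, we need the following facts.
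\begin{itemize}
\item A nonmeager Borel set is comeager in some nonempty open set \cite[8.26]{Kechris}.
\item (Kuratowski--Ulam \cite[8.41]{Kechris}.) Let $X,Y$ be Polish and $Z\subseteq Y\times X$ be Borel. If $\{p:(p,x)\in Z\}$ is comeager for every $x$, then $\{x:(p,x)\in Z\}$ is comeager for comeager many $p$.
\item A locally finite Borel graph has a Borel proper coloring by $\N$ \cite[Section~4]{KST}.
\item In a locally finite Borel graph, quantifying over the vertices of a component preserves Borelness (Luzin--Novikov \cite[18.10]{Kechris}). We use this without further mention.
\end{itemize}

\paragraph{Toast decomposition.}
The next notion is called a ctoast in \cite{Source}. As in \cite{Weilacher}, we make the nesting of the pieces explicit.

\begin{definition}[Toast]
A \emph{$q$-toast} of an infinite $\Delta$-regular forest is a family of finite subtrees, called \emph{pieces}, such that every edge lies in a piece, and any two distinct pieces $D,D'$ satisfy
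\[
\dist(D,D')>q,\qquad B(D,q)\subseteq D',\qquad\text{or}\qquad B(D',q)\subseteq D.
\]
\end{definition}

The following is well known; see \cite{CM,Source}. The first paragraph of its proof is the argument of Marks and Unger \cite[Lemma~3.1]{MU}.

\begin{proposition}\label{p:toast}
For every $q\in\N$, every Borel forest has a Borel $q$-toast on an invariant comeager Borel set.
\end{proposition}

\begin{proof}
Define $s_1=1$, $r_n=2s_n+q$ and $s_{n+1}=s_n+2r_n$. Choose Borel maps $\chi_n\colon X\to\N$ that take different values at distinct vertices within distance $2r_n$. For $p\in\N^\N$, let $C_p$ be the set of $x$ such that every $y$ in the component of $x$ satisfies $\chi_n(y)=p(n)$ for some $n$. For fixed $x$, the set $\{p:x\in C_p\}$ is a countable intersection of dense open sets. By Kuratowski--Ulam, we can fix $p$ such that the invariant Borel set $C_p$ is comeager. The sets $A_n=\{x\in C_p:\chi_n(x)=p(n)\}$ cover $C_p$, and for each $n$ the balls $B(x,r_n)$, $x\in A_n$, are disjoint.

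For $x\in A_n$, build a piece $D_{n,x}$ as follows. Start with $B(x,1)$. In steps $m=n-1,\dots,1$, in this order, add all balls $B(y,r_m)$ with $y\in A_m$ that meet the current set. Step $m$ adds only vertices within distance $2r_m$ of the current set, so the steps with index less than $m$ together extend it by a distance of at most $s_m-1$. In particular, $D_{n,x}$ is a subtree of $B(x,s_n)$. The pieces form a Borel family and cover all edges in $C_p$.

Consider $D_{n,x}$ and $D_{m,y}$ with $m\le n$ and $(m,y)\neq(n,x)$. If $m=n$, their distance exceeds $2r_n-2s_n>q$. Let $m<n$. If $B(y,r_m)$ was added in step $m$, then $B(D_{m,y},q)\subseteq B(y,r_m)\subseteq D_{n,x}$. If not, this ball misses the set obtained after step $m$, because it is disjoint from the balls that were added. Hence $\dist(D_{m,y},D_{n,x})>r_m-2s_m=q$.
\end{proof}

\paragraph{$\toast$ algorithms.}
An \emph{extending function} takes the isomorphism type of a finite $\Delta$-regular tree with linearly ordered vertices, numbered half-edges and a partial labeling, and extends the labeling to all half-edges. Given a toast of a forest with such an order and numbering, we apply the function to the pieces in order of increasing size, keeping the labels already placed. This makes sense because distinct pieces of equal size are disjoint. A \emph{$\toast$ algorithm} for $\Pi$ is an extending function that, for some $q$, produces a $\Pi$-coloring from every $q$-toast.

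\begin{corollary}\label{c:toast}
If $\Pi$ has a $\toast$ algorithm, then $\Pi\in\baire$.
\end{corollary}

\begin{proof}
Fix a Borel linear order on $X$, and number the half-edges at each vertex according to the order of its neighbors. Apply the algorithm to the toast from Proposition~\ref{p:toast}. Each of the countably many stages is Borel.
\end{proof}

\section{$\baire=\local(O(\log n))$}\label{s:baire}

A \emph{spiky path} is a finite $\Delta$-regular tree whose underlying graph is a path.

\begin{definition}[$\ell$-full set; Bernshteyn, see \cite{Source}]\label{d:full}
Let $\ell\ge2$. A nonempty set $\fV'\subseteq\fV$ is \emph{$\ell$-full} if, on every spiky path with at least $\ell$ vertices, every labeling of the half-edges at the two end vertices by configurations from $\fV'$ extends to a $\fV'$-coloring of the path.
\end{definition}

Theorem~\ref{t:main} is part of the following statement.

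\begin{theorem}[\cite{Source}]\label{t:equiv}
For an LCL problem $\Pi$ on $\Delta$-regular forests, these conditions are equivalent:
\begin{enumerate}
\item[(1)] $\Pi\in\baire$;
\item[(2)] $\Pi$ has a $\toast$ algorithm;
\item[(3)] $\Pi$ has an $\ell$-full set for some $\ell$;
\item[(4)] $\Pi\in\local(O(\log n))$;
\item[(5)] $\Pi\in\local(n^{o(1)})$.
\end{enumerate}
\end{theorem}

The cycle $(3)\Rightarrow(2)\Rightarrow(1)\Rightarrow(3)$ consists of Proposition~\ref{p:fulltoast}, Corollary~\ref{c:toast} and Proposition~\ref{p:bairefull}. In the cycle $(3)\Rightarrow(4)\Rightarrow(5)\Rightarrow(3)$, the first implication is Proposition~\ref{p:fulllog}, the second is trivial, and the third follows from Theorem~\ref{t:hard}.

\subsection{Sufficiency}

Fix an $\ell$-full set $\fV'$. Both constructions enlarge a $\fV'$-coloring by the same two moves.

\begin{lemma}\label{l:extend}
Let $D$ and $P$ be disjoint vertex sets in a $\Delta$-regular forest. Every $\fV'$-coloring of $D$ extends to one of $D\cup P$ if
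\begin{enumerate}
\item[(a)] $P$ is a single vertex with at most one neighbor in $D$, or
\item[(b)] $P$ is a path on $\ell$ vertices joined to $D$ by exactly two edges, one at each end.
\end{enumerate}
\end{lemma}

\begin{proof}
For (b), apply fullness to the path formed by $P$ and its two neighbors in $D$. In (a), a vertex with no neighbor in $D$ may take any configuration from $\fV'$. If it has a neighbor $u\in D$, fullness gives a $\fV'$-colored spiky path whose first vertex is labeled like $u$, with the first edge in the role of the edge from $u$ to $P$. Copy the labels of its second vertex.
\end{proof}

\begin{proposition}\label{p:fulltoast}
If $\Pi$ has an $\ell$-full set, then it has a $\toast$ algorithm.
\end{proposition}

\begin{proof}
Take $q=2\ell$ and an extending function that returns a $\fV'$-coloring whenever one extends the given labels. We show by induction on size that every piece $D$ receives a $\fV'$-coloring. This suffices, as every edge lies in a piece.

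The part of $D$ that is already labeled is the union of the maximal pieces $D_1,\dots,D_k$ properly contained in $D$. These are $\fV'$-colored and pairwise more than $2\ell$ apart. If there are none, label one vertex by a configuration from $\fV'$ and call it $D_1$. Root $D$ at a vertex of $D_1$. For $i\ge2$, let $P_i$ consist of the first $\ell$ vertices after $D_i$ on the way from $D_i$ to the root. The sets $D_1$ and $D_i\cup P_i$, $i\geq 2$, are connected and pairwise disjoint. Together with the remaining vertices, taken as singletons, they partition $D$ into \emph{blocks}.

Starting from $D_1$, add the blocks in order of their distance from the root. Each new block is joined to the earlier ones by exactly one edge, at its vertex nearest to the root. For a singleton, use Lemma~\ref{l:extend}(a). For a block $D_i\cup P_i$, first add $D_i$ with its given labels, which is possible since it has no neighbor in an earlier block. Then add $P_i$ by Lemma~\ref{l:extend}(b).
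\end{proof}

\subsubsection*{Rake and compress}

We use a version of the tree contraction of Miller and Reif \cite{MR}, which was applied to LCL problems in \cite{CP}. In a finite forest, call a set \emph{removable} if it is a single vertex of degree at most $1$, or a path on $\ell$ vertices that all have degree $2$. A vertex is \emph{exposed} if it lies in a removable set.

\begin{lemma}\label{l:exposed}
A finite forest $F$ has at least $|F|/(2\ell)$ exposed vertices.
\end{lemma}

\begin{proof}
Let $a$ be the number of vertices of degree at most $1$. All of these are exposed. At most $a$ vertices have degree at least $3$. The vertices of degree $2$ form at most $2a$ maximal paths, since replacing each such path by an edge leaves a forest on at most $2a$ vertices. An unexposed vertex of degree $2$ lies on one of these paths that has fewer than $\ell$ vertices. So at most $a+2a(\ell-1)=(2\ell-1)a$ vertices are unexposed.
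\end{proof}

\begin{proposition}\label{p:fulllog}
If $\Pi$ has an $\ell$-full set, then $\Pi\in\local(O(\log n))$.
\end{proposition}

\begin{proof}
Compute the coloring of Theorem~\ref{t:linial} with $r=2\ell$. We then dismantle the forest in \emph{sweeps}, each consisting of one step per color. In the step for a color, every currently exposed vertex of that color chooses a removable set containing it, and the chosen sets are deleted. A step takes $O(1)$ rounds. The sets chosen in one step are disjoint and nonadjacent, as their distance exceeds $2\ell-2(\ell-1)=2$.

Suppose that $v$ is exposed at the start of a sweep. Either a vertex of $B(v,\ell)$ is deleted before the step for the color of $v$, or $v$ is still exposed at that step and is deleted itself. Thus $v$ is within distance $\ell$ of a vertex deleted in this sweep. Balls of radius $\ell$ have at most $\Delta^{\ell+1}$ vertices, so by Lemma~\ref{l:exposed} each sweep deletes at least a $1/(2\ell\Delta^{\ell+1})$ fraction of the remaining vertices. After $O(\log n)$ sweeps nothing is left.

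Now undo the steps in reverse order, maintaining a $\fV'$-coloring of the vertices present. Lemma~\ref{l:extend} applies to each restored set. The sets restored in one step are nonadjacent, so they can be colored simultaneously in $O(1)$ rounds.
\end{proof}

\subsection{Necessity}

The next result and its proof are due to Bernshteyn; see \cite{Source}.

\begin{proposition}\label{p:bairefull}
If $\Pi\in\baire$, then $\Pi$ has an $\ell$-full set for some $\ell$.
\end{proposition}

\begin{proof}
Let $\Gamma=\langle\gamma_1,\dots,\gamma_\Delta\mid\gamma_i^2=1\rangle$ act on $\{0,1\}^\Gamma$ by the homeomorphisms $(gx)(h)=x(hg)$. Each $g\ne1$ fixes a closed nowhere dense set, so the points with trivial stabilizer form a dense $G_\delta$ set. On this Polish space, the edges $\{x,\gamma_ix\}$ form a Borel forest. Take a Borel $\fV$-coloring of a comeager set, which we may assume to be Borel. Let $f(x)\in\Sigma^\Delta$ list the labels at $x$ in the directions of $\gamma_1x,\dots,\gamma_\Delta x$.

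Let $W$ be the set of tuples $a$ for which $f^{-1}(a)$ is nonmeager, and let $\fV'$ be the set of their underlying multisets. Then $\emptyset\ne\fV'\subseteq\fV$, and $C=\bigcap_{g\in\Gamma}gf^{-1}(W)$ is invariant, comeager and $\fV'$-colored. For each $a\in W$, choose a nonempty cylinder set $U_a$ in which $f^{-1}(a)$ is comeager. Choose $\rho$ so that these cylinders involve only coordinates of word length at most $\rho$.

Let $a,b\in W$, $i,j\in[\Delta]$ and $d\ge2\rho+3$. Since $\Delta\ge3$, there is a reduced word $g=\gamma_{i_d}\cdots\gamma_{i_1}$ with $i_1=i$ and $i_d=j$. The cylinders $U_a$ and $g^{-1}U_b$ involve disjoint sets of coordinates, so they intersect. By the Baire category theorem, their intersection contains some $x\in C$ with $f(x)=a$ and $f(gx)=b$. The path from $x$ to $gx$ has $d+1$ vertices, lies in $C$, starts with the label $a_i$ and ends with the label $b_j$. Hence $\fV'$ is $(2\rho+4)$-full.
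\end{proof}

It remains to derive fullness from an algorithm. We prove this in a quantitative form.

\begin{theorem}\label{t:hard}
Suppose that $\Pi=(\Sigma,\fV,\fE)$ is solved by an algorithm of complexity $t(n)$, and that for at least one $n$,
\[
n\ \ge\ \bigl(6+6\Delta(t(n)+1)\bigr)^{|\fV|}.
\]
Then $\Pi$ has an $\ell$-full set for some $\ell$.
\end{theorem}

If $t(n)=n^{o(1)}$, the inequality holds for all large $n$, which gives $(5)\Rightarrow(3)$.

\section{$\local(n^{o(1)})$ implies $\ell$-full}\label{s:hard}

\subsection{Rules and tails}

Fix $\Pi$ and an integer $t\ge0$, and put $k=1+\Delta(t+1)$. An \emph{$n$-forest} is a finite $\Delta$-regular forest with numbered half-edges and distinct identifiers from $[n]$. It may have fewer than $n$ vertices.

\begin{definition}[Rule]
An \emph{$n$-rule} is a function $\fA$ that labels the half-edges at a vertex given its $t$-view, and produces a $\Pi$-coloring on every $n$-forest. We write $\fV(\fA)\subseteq\fV$ for the set of vertex configurations that occur in these colorings.
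\end{definition}

The set $\fV(\fA)$ is never empty, because $\fA$ colors a one-vertex forest.

\begin{definition}[Tails]
Given an $m$-forest $T$, form the $\Delta$-regular forest $T^+$ by extending every virtual half-edge of $T$ to a path on $t+1$ new vertices. This path is a \emph{tail}, and its last vertex is its \emph{tip}. At each new vertex, the half-edge toward $T$ has number $1$, and the half-edge toward the tip, if there is one, has number $2$.
\end{definition}

Every vertex of $T$ has degree $\Delta$ in $T^+$. So the leaves of $T^+$ are exactly the tips, and they are at distance greater than $t$ from $T$.

Name each vertex of $T$ by its identifier. Name each tail vertex by a triple: the identifier of the vertex from which the tail hangs, the number of the half-edge that it extends, and the position along the tail. These names are distinct, and they lie in the set
\[
N_m=[m]\ \cup\ \bigl([m]\times[\Delta]\times[t+1]\bigr),
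\]
which has $km$ elements and does not depend on $T$.

\subsection{Key lemma}

\begin{lemma}\label{l:key}
Let $m\ge1$ and let $\fA$ be a $6km$-rule. Then $\fV(\fA)$ is $2km$-full, or there is an $m$-rule $\fA'$ with $\fV(\fA')\subsetneq\fV(\fA)$.
\end{lemma}

\begin{proof}
Put $s=km$, and fix bijections from $N_m$ to $I_1=\{1,\dots,s\}$ and to $I_2=\{s+1,\dots,2s\}$. For $i=1,2$, let $\fA_i$ color an $m$-forest $T$ as follows: form $T^+$, convert its names into identifiers from $I_i$, apply $\fA$, and keep the labels at the vertices of $T$. The result is a $\fV(\fA)$-coloring of $T$. Moreover, the $t$-view of a vertex $v$ in $T$ determines its $t$-view in $T^+$, since it shows all virtual half-edges at distance less than $t$ from $v$ and determines the names on their tails. Therefore $\fA_i$ is an $m$-rule with $\fV(\fA_i)\subseteq\fV(\fA)$. If one of the two inclusions is proper, we are done. So assume that
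\[
\fV(\fA_1)=\fV(\fA_2)=\fV(\fA).
\]

Consider a spiky path on $L\ge2s$ vertices whose ends are labeled by configurations $c_1,c_2\in\fV(\fA)$, with labels $a_1\in c_1$ and $a_2\in c_2$ on their real half-edges. We must extend this to a $\fV(\fA)$-coloring.

Suppose first that $L\le4s$. Since $c_i\in\fV(\fA_i)$, there are an $m$-forest $T_i$ and a vertex $v_i$ of $T_i$ that receives the configuration $c_i$ when $\fA$ is applied to $T_i^+$ with identifiers from $I_i$. Leave $v_i$ through a half-edge labeled $a_i$, and walk in $T_i^+$ without backtracking for as long as possible. This traces a path $P_i$ with at most $s$ vertices that ends at a leaf, that is, at a tip $w_i$.

Take the disjoint union of $T_1^+$ and $T_2^+$, and join $w_1$ to $w_2$ by a path with $L-|P_1|-|P_2|$ new interior vertices, using one virtual half-edge at each $w_i$. The number of new vertices is between $0$ and $4s$. Give them distinct identifiers from $\{2s+1,\dots,6s\}$ and number their half-edges arbitrarily. We obtain a $6s$-forest, on which $\fA$ produces a $\fV(\fA)$-coloring. As $\dist(v_i,w_i)>t$, the $t$-view of $v_i$ has not changed, and neither have its labels. The path from $v_1$ to $v_2$ thus has $L$ vertices, has the configurations $c_1,c_2$ at its ends, and starts and ends with the labels $a_1,a_2$. Up to permuting the virtual half-edges at its two ends, it is the required extension.

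For $L>4s$, use induction on $L$. Label the vertex in position $2s$ by any configuration from $\fV(\fA)$. It splits the path into two paths that share only this vertex and have $2s$ and $L-2s+1$ vertices. Both numbers are at least $2s$ and less than $L$, so both parts can be completed.
\end{proof}

\subsection{Proof of Theorem~\ref{t:hard}}

Take $n$ as in the theorem and let $t=t(n)$, so that $n\ge(6k)^{|\fV|}$. With its size parameter fixed to $n$, the algorithm is a $(6k)^{|\fV|}$-rule. Indeed, any $(6k)^{|\fV|}$-forest can be padded to exactly $n$ vertices by isolated vertices carrying the unused identifiers from $[n]$, and this changes no view.

Suppose that $\Pi$ has no $\ell$-full set for any $\ell$. Then Lemma~\ref{l:key} turns every $(6k)^j$-rule with $j\ge1$ into a $(6k)^{j-1}$-rule with strictly fewer configurations. After $|\fV|$ applications we reach a $1$-rule $\fA$ with $\fV(\fA)=\emptyset$, which is impossible. This proves Theorem~\ref{t:hard}, and with it Theorems~\ref{t:equiv} and~\ref{t:main}. \qed

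\begin{remark}
The implication $(5)\Rightarrow(3)$ also holds for algorithms that are only required to work on connected inputs. If $T$ is an $m$-forest and $km\le n$, then $T^+$ can be completed to a tree on exactly $n$ vertices by attaching edges and paths at tips only. So the construction of $\fA_1$ turns such an algorithm into an $m$-rule, and we can start from $m=(6k)^{|\fV|}$.
\end{remark}

\end{document}
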